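# THE EXACT RANGE OF VALIDITY OF THE GRID-BASED BLOCK BOOTSTRAP FOR SPATIAL REGRESSION MODELS

Claude

*Autonomous unpublished manuscript*

We determine the moment and polynomial mixing conditions under which the grid-based block bootstrap is valid for $M$-estimators based on irregularly spaced spatial data. Suppose that the score has $q>2$ moments, and that the strong-mixing coefficient between sets of $b$ unit cubes at distance $a$ in $\mathbb R^d$ is $O(a^{-\tau_1}b^{\tau_2})$. It is shown that the method is valid for all such fields and all admissible block sizes if and only if $\tau_1/d>\max\{\tau_2,\min(\tau_2,1)q/(q-2)\}$. The mixing rate need not be summable, and nonsmooth scores, unbounded regressors and unbounded design densities are allowed. The proof rests on a central limit theorem for weighted sums that holds on the same range.

**1. Introduction.** When a spatial process is observed at scattered sites, the law of an estimator depends on the density of the sites, on the amount of infill and on the dependence in the errors. Lahiri and Zhu [13] introduced the *grid-based block bootstrap* (GBBB) to estimate this law without modeling any of these. Suppose that the strong-mixing coefficient of the errors, defined in Section 3.2, satisfies

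$$\alpha(a;b)\le Ca^{-\tau_1}b^{\tau_2},\qquad a,b\ge1,\tag{1.1}$$

and that the score has $q$ finite moments. Theorem 2 of [13] shows that the GBBB is valid for regression $M$-estimators when

$$q>6,\qquad \tau_1>\frac{5dq}{q-6},\qquad \tau_2<\frac{\tau_1-d}{4d},$$

with $\tau_2=0$ if $d=1$. It also requires a smooth score, bounded normalized regressors and a continuous positive design density. The block size must satisfy $b_n=o(\lambda_n^{1-\delta})$ for some $\delta>0$, where $\lambda_n$ is the scale of the sampling region.

In this paper we show that the exact condition on the exponents is

$$\frac{\tau_1}{d}>\max\Big\{\tau_2,\ \min(\tau_2,1)\frac{q}{q-2}\Big\},\qquad 2<q\le\infty,\tag{1.2}$$

where $q/(q-2)=1$ for $q=\infty$. Under (1.2) the GBBB is valid, and for bounded regressors it is valid for every $b_n\to\infty$ with $b_n=o(\lambda_n)$. For every triple that violates (1.2), including those on the boundary, we construct a field for which it fails. As an illustration, take $d=2$, $q=8$ and $\tau_2=1/2$. Then [13] requires $\tau_1>40$, whereas (1.2) reads $\tau_1>4/3$. For bounded scores, such as those of Huber's estimator and of regression quantiles, (1.2) reduces to $\tau_1>d\tau_2$.

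The range (1.2) is also larger than the ranges on which, to our knowledge, asymptotic normality has been established under (1.1). Theorem 1 of [13], which rests on Lahiri [11], needs $\tau_1>dq/(q-2)$ and the above bound on $\tau_2$. For unweighted integrals, Kampf and Spodarev [9] use $\tau_1/d>\tau_2+q/(q-2)$, with a smaller coefficient that involves only sets separated by a strip. Like Bolthausen's theorem [1], both results require a summable rate. The case $\tau_2=0$ is special: strong mixing is then equivalent to interlaced $\rho$-mixing [2], for which central limit theorems without rates are known (cf. [4]). For the past–future coefficient of a time series, the sharp balance between moments and mixing is due to Doukhan, Massart and Rio [7].

For the mean of a time series, Radulović [15] and Calhoun [5] proved validity of the block bootstrap under essentially the conditions of the central limit theorem. Tewes, Politis and Nordman [19] extended this principle to sample means in other settings, including spatial ones. The dependent wild bootstrap of Shao [17] was developed for high-dimensional spatial means under $\beta$-mixing by Kurisu, Kato and Shao [10]. Limit laws for spatial $M$-estimators with monotone scores appear in [12].

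Our main tool is a covariance inequality (Lemma 1) that combines two known devices. Maurey's random sampling argument [14] detects a large value of a sum from a few of its terms. Bradley's use of distant translates [2] turns a bound for the strong-mixing coefficient into a bound for rare events. A recursion over scales, in the spirit of Ibragimov [8], then gives the central limit theorem. The bootstrap result is deduced from it by means of Gaussian multipliers, at no further cost in moments or mixing.

Section 2 describes the design, and Section 3 gives the limit theory for the estimators. Section 4 states the results on the GBBB. Section 5 proves the central limit theorem, and Sections 6 and 7 contain the remaining proofs.

**2. The spatial sampling design.**

2.1. *Sampling regions.* Let $R_0\subset(-1/2,1/2]^d$ be a Borel set of positive volume whose boundary has volume zero. The sampling region is $R_n=\lambda_nR_0$, where $\lambda_n\to\infty$ at most polynomially fast in $n$. Distances in $\mathbb R^d$ are taken in the maximum norm, and $\partial_tR_n$ is the set of points within distance $t$ of the boundary of $R_n$. We call $C_j=j+[0,1)^d$, $j\in\mathbb Z^d$, a *cell*, and identify a set of indices with the union of its cells.

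2.2. *The stochastic sampling design.* Let $X_1,X_2,\ldots$ be i.i.d. with density $f$ on $R_0$, independent of the errors, and let $\mathcal X$ be the $\sigma$-field they generate. The sites are $s_i=\lambda_nX_i$, $1\le i\le n$. We set

$$r_n=\min\{n,\lambda_n^d\}^{1/2}.$$

The ratio $n/\lambda_n^d$ need not converge, and it may tend to zero or to infinity.

**3. M-estimation in spatial regression models.**

3.1. *The model.* We observe $Y(s)=w(s)'\beta+Z(s)$ at the sites. Here $w:\mathbb R^d\to\mathbb R^p$ is nonrandom, and $Z$ is a measurable, strictly stationary random field. For nonsingular normalizing matrices $\Lambda_n$, put

$$v(s)=\Lambda_n^{-1}w(s),\qquad a_i=r_nn^{-1}v(s_i),\qquad c_i=r_n^{-1}v(s_i),\qquad Z_i=Z(s_i).$$

In the variable $u=r_n\Lambda_n'(t-\beta)$, the estimating equation $\sum_iw(s_i)\psi(Y(s_i)-w(s_i)'t)=0$ becomes

$$G_n(u)\equiv\sum_{i=1}^na_i\psi(Z_i-c_i'u)=0.$$

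Unless stated otherwise, $o_P$ and $O_P$ refer to probability given $\mathcal X$, for almost every design. We call $\hat\beta_n$ an *$M$-estimator* if $T_n=r_n\Lambda_n'(\hat\beta_n-\beta)$ satisfies

$$G_n(T_n)=o_P(1),\qquad T_n=O_P(1).\tag{3.1}$$

REMARK 3.1. As in [13], the second requirement selects a suitable root. Under the conditions below, Section 6 shows that for continuous $\psi$ there are exact roots satisfying (3.1), with probability tending to one. For nondecreasing $\psi$, the second requirement follows from the first, and minimizers of the associated convex criterion satisfy both.

3.2. *Asymptotic distribution.* Let $\mathcal F(T)=\sigma\langle Z(s):s\in T\rangle$. Define $\alpha(a;b)$ as the supremum of $|P(E_1\cap E_2)-P(E_1)P(E_2)|$ over $E_k\in\mathcal F(T_k)$, where $T_1,T_2$ are unions of at most $b$ cells each, at distance at least $a$.

The definition in [13] admits unions of cubes of any size with total volume at most $b$. Our coefficient is no larger, so Theorems 1 and 2 apply under that definition too. We fix the size because arbitrarily small cubes cover any finite set, which would deprive $b$ of its role.

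The influence of a set $A$ on the estimator is measured by

$$\nu_n(A)=\int_{\lambda_n^{-1}A}\|v(\lambda_nx)\|^2\{f(x)+f^2(x)\}\,dx.$$

CONDITIONS.

(A.1) $Ev(s_1)v(s_1)'\to H$, a positive definite matrix. Also $\nu_n(\mathbb R^d)=O(1)$, $\max_j\nu_n(C_j)\to0$, and $\sup_{R_n}\|v\|=O(r_nn^{-\eta})$ for some $\eta>0$.

(A.2) (i) $\psi(Z(0))\in L^q$, $E\psi(Z(0))=0$, and $x\mapsto E\psi(Z(0)+x)$ has a derivative $\chi\ne0$ at zero.

(ii) There is a nondecreasing $\Psi$ with $|\psi(x)-\psi(y)|\le|\Psi(x)-\Psi(y)|$ for all $x,y$. For some $x_0>0$, we have $\Psi(Z(0)+x_0)-\Psi(Z(0)-x_0)\in L^q$, and $x\mapsto E[\Psi(Z(0)+x)-\Psi(Z(0))]$ is Lipschitz on $[-x_0,x_0]$.

(A.3) Relations (1.1) and (1.2) hold, with $\tau_1>0$ and $\tau_2\ge0$.

If $v$ is uniformly bounded, the conditions on $\nu_n$ hold for every $f\in L^2$. Condition (A.2)(ii) holds for every Lipschitz score. It holds with $\Psi'=|\psi'|$ when $\psi'$ is Hölder continuous and $\psi'(Z(0))\in L^q$. A quantile score satisfies (A.2) when the relevant quantile of $Z(0)$ is zero, and the distribution function is Lipschitz near zero with a positive derivative at zero.

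Let $\Sigma_n$ be the unconditional covariance matrix of $G_n(0)$, and put $\Xi_n=\chi^{-2}H^{-1}\Sigma_nH^{-1}$. Let $\varrho$ be the Prohorov metric.

THEOREM 1. *Under* (A.1)–(A.3), *the matrices $\Xi_n$ are bounded and*

$$\varrho\big(\mathcal L(T_n\mid\mathcal X),N(0,\Xi_n)\big)\to0\qquad a.s.$$

We call the model *nondegenerate* if the smallest eigenvalue of $\Sigma_n$ stays away from zero. Given $Z$, the summands of $G_n(0)$ are i.i.d., so their cross-covariance matrix is nonnegative definite. Hence nondegeneracy is automatic when $n=O(\lambda_n^d)$ and $E\psi^2(Z(0))>0$.

**4. The GBBB method and its consistency properties.**

4.1. *The GBBB method.* Let the block size satisfy

$$b_n\to\infty,\qquad b_n/\lambda_n\to0,\tag{4.1}$$

and put $B(x)=x+[0,b_n)^d$. Define

$$R_n(k)=R_n\cap B(kb_n),\quad \mathcal K_n=\{k\in\mathbb Z^d:R_n(k)\ne\varnothing\},\quad \mathcal I_n=\{l\in\mathbb Z^d:B(l)\subset R_n\}.$$

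Draw $I_k$, $k\in\mathcal K_n$, independently and uniformly from $\mathcal I_n$. The resampled blocks are $R_n(k)-kb_n+I_k$. Write $P_*$, $E_*$ and $\mathcal L_*$ for probability, expectation and law given the data.

Let $M_i^*$ be the number of resampled blocks containing $s_i$, and put $\mu_i=E_*M_i^*$. Set

$$G_n^*(u)=\sum_iM_i^*a_i\psi(Z_i-c_i'u),\qquad \bar G_n(u)=\sum_i\mu_ia_i\psi(Z_i-c_i'u).$$

In the GBBB, a resampled residual keeps the regressor of its own site. The centered bootstrap equation (5.11) of [13] therefore reads $G_n^*(u)=\bar G_n(T_n)$. As in (3.1), we require that $T_n^*=r_n\Lambda_n'(\beta_n^*-\hat\beta_n)$ satisfy

$$G_n^*(T_n+T_n^*)-\bar G_n(T_n)=o_P(1),\qquad T_n^*=O_P(1),\tag{4.2}$$

where the probability now includes the resampling. Remark 3.1 applies to (4.2) as well.

4.2. *Validity of the GBBB.* We need single blocks, and the boundary layer, to have negligible influence.

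(A.4) Relation (4.1) holds, $\sup_x\nu_n(B(x))\to0$, and $\nu_n(\partial_{2b_n}R_n)\to0$.

If the integrands defining $\nu_n$ are uniformly integrable on $R_0$, then (A.4) is just (4.1). This is so when $v$ is uniformly bounded and $f\in L^2$. In general, some condition of this kind is needed. If a regressor vanishes outside an interior cube of side $o(b_n)$, then with probability tending to $e^{-1}$ it vanishes on the whole bootstrap sample.

THEOREM 2. *Under* (A.1)–(A.4),

$$\varrho\big(\mathcal L_*(T_n^*),\mathcal L(T_n\mid\mathcal X)\big)=o_P(1).$$

*If the model is nondegenerate, and $\mathcal C$ is the class of measurable convex subsets of $\mathbb R^p$, then*

$$\sup_{A\in\mathcal C}\big|P_*(T_n^*\in A)-P(T_n\in A\mid\mathcal X)\big|=o_P(1).\tag{4.3}$$

REMARK 4.1. The hypotheses of Theorem 1 of [13] make $f$ bounded and give $r_n\asymp\lambda_n^{d/2}$, $\lambda_n\ge n^\varepsilon$ for large $n$, and $\sup\|v\|=O(\lambda_n^{1/4})$. They imply (A.1)–(A.3), and the conclusion of that theorem implies nondegeneracy. Since (4.3) is unaffected by rescaling, Theorem 2 contains Theorem 2 of [13].

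4.3. *Inconsistency outside the range.* Consider the location model with

$$p=1,\quad w\equiv1,\quad \Lambda_n=1,\quad R_0=(-1/2,1/2)^d,\quad f\equiv1,\quad\lambda_n=n^{1/d}.\tag{4.4}$$

Here (A.1) holds, and (A.4) is the same as (4.1).

THEOREM 3. *Let $d\ge1$, and suppose that $q\in(2,\infty]$, $\tau_1>0$ and $\tau_2\ge0$ violate* (1.2). *Then there are a stationary field satisfying* (1.1) *and a score satisfying* (A.2) *such that the model* (4.4) *is nondegenerate and* (4.3) *fails. More precisely:*

(i) *If $\tau_2\ge\tau_1/d$, the field can be taken sub-Gaussian, and* (4.3) *fails for every block size satisfying* (4.1). *This holds both for the sample mean and for a Huber estimator.*

(ii) *If $\tau_2<\tau_1/d$, then for the sample mean and some block size satisfying* (4.1), *the left side of* (4.3) *tends to one in unconditional probability.*

REMARK 4.2. Theorems 2 and 3 characterize the classes of fields on which the GBBB is always valid. The method may still work for individual fields outside these classes. In case (ii), we prove failure only for slowly growing blocks. Rates of convergence and optimal block sizes are not addressed here.

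**5. A central limit theorem for weighted sums.** Assume (A.3), and put

$$\theta=\tau_1/d,\qquad\kappa=\min(\tau_2,1)/\theta.$$

Then (1.2) says that $\tau_2<\theta$ and $\kappa<1-2/q$. These inequalities are strict, so in Sections 5 and 6 we may assume $q<\infty$. The letters $C,c$ denote positive constants that may change from line to line.

We use the standard covariance inequalities ([6], Section 1.2). If the $\sigma$-fields of $U$ and $V$ have mixing coefficient $\alpha$, then $|EUV-EU\,EV|$ is at most $C\alpha\|U\|_\infty\|V\|_\infty$, and at most $C\alpha^{1-2/r}\|U\|_r\|V\|_r$ for $r>2$.

A *family* is a finite collection of real, centered variables $\xi_j$, with $\xi_j$ measurable with respect to $\mathcal F(C_j)$, together with numbers $m_j>0$. Write

$$S(A)=\sum_{j\in A}\xi_j,\qquad e(A)=\sum_{j\in A}m_j^2,$$

and write $S$ and $e$ for the sums over all indices.

PROPOSITION 1. *There are a constant $C$ and a function $\rho$, with $\rho(a)\to0$ as $a\to\infty$, such that the following hold for all families with $\|\xi_j\|_q\le m_j$.*

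(a) $ES^2\le Ce$.

(b) *If the index set is partitioned into sets $A_k$ at mutual distances at least $a$, then $|ES^2-\sum_kES(A_k)^2|\le\rho(a)e$.*

(c) *Along any sequence of families with $e=O(1)$ and $\max_jm_j\to0$, we have $E\exp(iS)-\exp(-ES^2/2)\to0$.*

We first prove three lemmas.

LEMMA 1. *Let $A_1,A_2$ have at most $N\ge3$ elements each and be at distance at least $a\ge1$. Suppose that $|\xi_j|\le m_j$, $e(A_k)\le1$ and $ES_k^2\le K$, where $S_k=S(A_k)$ and $K>0$. Put*

$$Q=N\max(1,1/K),\qquad\alpha_0=\alpha(a;Q\log Q).$$

*Then, for measurable $\phi_k:\mathbb R\to\mathbb C$ with $|\phi_k(x)|\le|x|$,*

$$|E\phi_1(S_1)\phi_2(S_2)-E\phi_1(S_1)E\phi_2(S_2)|\le CK(\alpha_0\log Q)^{1/5}.$$

PROOF. Let $W=\min(|S_1|,|S_2|)$, and note that $W\le\sqrt N$. We first show that

$$P(W>x)\le C(K^2x^{-4}+K\alpha_0x^{-2})\qquad\text{for }44K\le x^2\le N.\tag{5.1}$$

Let $L=\lceil36Nx^{-2}\log Q\rceil$ and $M=\sum_{j\in A_1}m_j\le\sqrt N$. Independently of the field, draw i.i.d. indices $J_1,\ldots,J_L$ from $A_1$ with probabilities $m_j/M$, and set

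$$\hat S_1=\frac ML\sum_{t=1}^L\frac{\xi_{J_t}}{m_{J_t}}.$$

Define $\hat S_2$ in the same way with independent indices. Given the field, $\hat S_k$ is an average of $L$ i.i.d. variables that have mean $S_k$ and are bounded by $\sqrt N$. Hoeffding's inequality gives

$$P(|\hat S_k-S_k|>x/3)\le2\exp\{-Lx^2/(18N)\}\le2Q^{-2}.$$

Let $E_k=\{|\hat S_k|>2x/3\}$, $\pi_k=P(E_k)$ and $\pi_{12}=P(E_1\cap E_2)$. Since $Q^{-1}\le K/x^2$, Chebyshev's inequality yields

$$\pi_k\le11K/x^2,\qquad P(W>x)\le\pi_{12}+4K^2/x^4.\tag{5.2}$$

Next let $r=\lfloor x^2/(44K)\rfloor\ge1$, so that $rL\le Q\log Q$. Form $r$ copies of the pair $(E_1,E_2)$, using independent indices and the translates of the field by $(th,0,\ldots,0)$, $1\le t\le r$, where $h$ is a large integer. Let $F_k$ be the event that no copy of $E_k$ occurs.

Given the indices, $F_1$ and $F_2$ depend on two sets of at most $rL$ cells at distance at least $a$. The indices used for $F_1$ are independent of those used for $F_2$, so averaging gives $|P(F_1\cap F_2)-P(F_1)P(F_2)|\le\alpha_0$. As $h\to\infty$, the $r$ copies become independent by (1.1). Therefore

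$$\big|(1-\pi_1-\pi_2+\pi_{12})^r-(1-\pi_1-\pi_2+\pi_1\pi_2)^r\big|\le\alpha_0.$$

Both bases are at least $1-\pi_1-\pi_2$, and $r(\pi_1+\pi_2)\le1/2$. The mean value theorem gives $|\pi_{12}-\pi_1\pi_2|\le2\alpha_0/r$. With (5.2), this proves (5.1).

Now let $0<u\le1/7$ and $T=\sqrt K/u^2$. Integrating (5.1) over $uT\le x\le\sqrt N$, we get

$$EW^2\mathbb 1(W>uT)\le CK(u^2+\alpha_0\log Q).$$

By distinguishing whether or not $W\le u\max_k|S_k|$, we also have

$$|S_1S_2|\,\mathbb 1(\max_k|S_k|>T)\le u(S_1^2+S_2^2)+u^{-1}W^2\mathbb 1(W>uT).$$

Replace $\phi_k(x)$ by $\phi_k(x)\mathbb 1(|x|\le T)$. By the last two displays, the expectation of the product changes by at most $CK(u+u^{-1}\alpha_0\log Q)$. The product of the expectations changes by at most $2K^{3/2}/T=2Ku^2$. The truncated variables have covariance at most $CT^2\alpha_0$.

The quantity to be bounded is thus at most $CK(u+u^{-4}\alpha_0\log Q)$. It is also at most $2K$. Optimizing over $u$ completes the proof. $\square$

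LEMMA 2. *Fix $\zeta\in(0,1/2)$. For all large $N$, any index set with at most $N$ elements has a partition $A_1,A_2,\Gamma$, depending only on the $m_j$, such that*

$$|A_k|\le2N/3,\qquad \operatorname{dist}(A_1,A_2)\ge N^{(1-2\zeta)/d},\qquad e(\Gamma)\le CN^{-\zeta/d}e.$$

PROOF. Let $\ell=\lfloor N^{(1-\zeta)/d}\rfloor$ and $g=\lceil N^{(1-2\zeta)/d}\rceil$. For a shift $t\in\mathbb Z^d$, let $\Gamma$ consist of the indices $j$ such that some coordinate of $j-t$ lies in $\{0,\ldots,g-1\}$ modulo $\ell$. By averaging, some shift has $e(\Gamma)\le(dg/\ell)e$.

The other indices fall into groups of at most $N^{1-\zeta}$ elements, at mutual distances at least $g$. Add groups to $A_1$ until it has at least $N/2$ elements or no group remains. Put the rest in $A_2$. $\square$

Given $\kappa'\in(\tau_2/\theta,1)$, choose $\zeta$ with $\tau_2/\kappa'<(1-2\zeta)\theta$. By (1.1), there is $\gamma\in(0,\zeta/(2d)]$ such that

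$$\{\alpha(N^{(1-2\zeta)/d};Q\log Q)\log Q\}^{1/5}\le CN^{-\gamma}\qquad\text{for }N\le Q\le N^{1/\kappa'}.\tag{5.3}$$

LEMMA 3. *Let $\kappa'\in(\kappa,1)$ and $\varepsilon\in(0,1]$. If $|\xi_j|\le m_j$ and $E\xi_j^2\le\varepsilon m_j^2$ for all $j$, then $ES^2\le C\varepsilon^{1-\kappa'}e$, where $C$ does not depend on $\varepsilon$.*

PROOF. If $\tau_2>1$, then $\theta>1$ and $\kappa=1/\theta$. The covariance inequality gives

$$ES^2\le Ce\sum_{h\in\mathbb Z^d}\min\{\varepsilon,(1+\|h\|)^{-\tau_1}\}\le C\varepsilon^{1-\kappa}e.$$

Now let $\tau_2\le1$, so that $\kappa=\tau_2/\theta$. Put $N_0=\lceil N_1\varepsilon^{-\kappa'}\rceil$, where $N_1$ is a large constant. Let $K_N$ be the larger of $\varepsilon N_0$ and the supremum of $ES^2/e$ over the families in question with at most $N$ indices. By the Cauchy–Schwarz inequality, $K_N$ is finite, and $K_N=\varepsilon N_0$ for $N\le N_0$.

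Let $N>N_0$. Take such a family, normalize it so that $e=1$, and apply Lemma 2. Since $ES(\Gamma)^2\le CK_NN^{-\zeta/d}$, removing $\Gamma$ changes $ES^2$ by at most $CK_NN^{-\gamma}$. Also

$$1/K_N\le(\varepsilon N_0)^{-1}\le N_0^{1/\kappa'-1}\le N^{1/\kappa'-1}.$$

Thus Lemma 1 with $K=K_N$, together with (5.3), gives $|ES(A_1)S(A_2)|\le CK_NN^{-\gamma}$. It follows that

$$K_N\le K_{\lfloor2N/3\rfloor}+CN^{-\gamma}K_N.$$

Choose $N_1$ so that $CN_1^{-\gamma}\le1/2$, and iterate. The successive values of $N$ decrease geometrically, so the product of the factors $(1-CN^{-\gamma})^{-1}$ is bounded. Hence $K_N\le C\varepsilon N_0\le C\varepsilon^{1-\kappa'}$. $\square$

PROOF OF PROPOSITION 1. Choose $\kappa'\in(\kappa,1-2/q)$. Let $\xi_{j,0}$ be the centered version of $\xi_j\mathbb 1(|\xi_j|\le m_j)$. For $k\ge1$, let $\xi_{j,k}$ be the centered version of $\xi_j\mathbb 1(2^{k-1}m_j<|\xi_j|\le2^km_j)$. Lemma 3, with bounds $2^{k+1}m_j$ and $\varepsilon=\min\{1,2^{-(k-1)q}\}$, gives

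$$\Big\|\sum_{j\in A}\xi_{j,k}\Big\|_2\le C2^{k\{1-q(1-\kappa')/2\}}e(A)^{1/2}$$

for every $A$. The exponent is negative, and summing over $k$ proves (a). The same bound shows that the layers beyond a large fixed $k$ are uniformly negligible in (b) and (c). After rescaling, we may therefore assume that $|\xi_j|\le m_j$.

Consider a family with $N$ indices, $N$ large, and split it by Lemma 2. We claim that

$$\begin{aligned}
|ES^2-ES(A_1)^2-ES(A_2)^2|&\le CN^{-\gamma}e,\\
|E\exp(iS)-E\exp\{iS(A_1)\}\,E\exp\{iS(A_2)\}|&\le CN^{-\gamma}e.
\end{aligned}\tag{5.4}$$

Since $ES(\Gamma)=0$, removing $\Gamma$ changes the characteristic function by at most

$$\|S-S(\Gamma)\|_2\|S(\Gamma)\|_2+\tfrac12ES(\Gamma)^2.$$

By (a), this is at most $CN^{-\gamma}e$, and the same holds for the change in the variance. Now apply Lemma 1 and (5.3) to the variables $\xi_j/\sqrt e$, with a constant $K\ge1$ supplied by (a). The choices $\phi_k(x)=x$ and $\phi_k(x)=\{\exp(i\sqrt e\,x)-1\}/\sqrt e$ give (5.4).

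Fix a large $N_0$, and keep splitting every set with more than $N_0$ elements. The sizes of the split sets that contain a given index decrease geometrically, so the errors in (5.4) add up to at most $CN_0^{-\gamma}e$. We obtain disjoint sets $D_l$ with $|D_l|\le N_0$, depending only on the $m_j$, such that

$$\Big|ES^2-\sum_lES(D_l)^2\Big|+\Big|E\exp(iS)-\prod_lE\exp\{iS(D_l)\}\Big|\le CN_0^{-\gamma}e.\tag{5.5}$$

Since $|S(D_l)|\le N_0\max_jm_j$, Taylor's formula shows that under the hypotheses of (c) the product equals $\exp\{-\sum_lES(D_l)^2/2\}+o(1)$. Letting $N_0\to\infty$ proves (c).

For (b), apply (5.5) to $S$ and to $\sum_k\pm S(A_k)$, with the same sets $D_l$. The signs change $ES(D_l)^2$ by at most $CN_0\alpha(a;1)e(D_l)$. Averaging over all choices of signs, we get

$$\Big|ES^2-\sum_kES(A_k)^2\Big|\le C\{N_0^{-\gamma}+N_0\alpha(a;1)\}e.$$

Let $a\to\infty$ and then $N_0\to\infty$. $\square$

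**6. Proofs of Theorems 1 and 2.** From now on, put

$$m_j=\sum_{s_i\in C_j}\|a_i\|,\qquad h_j=\sum_{s_i\in C_j}\|a_i\|\|c_i\|,\qquad e_n(A)=\sum_{j:\,C_j\cap A\ne\varnothing}(m_j^2+h_j).$$

LEMMA 4. *The following statements hold almost surely.*

(a) *Under* (A.1), $\max_i\|c_i\|\to0$, $\max_jm_j\to0$, $\sum_ia_ic_i'\to H$ *and* $\limsup e_n(\mathbb R^d)\le C$.

(b) *Under* (A.1) *and* (A.4), $\sup_xe_n(B(x))\to0$ *and* $e_n(\partial_{b_n}R_n)\to0$.

(c) *Under* (A.1)–(A.3), $\Sigma_n=O(1)$ *and* $\operatorname{Var}(G_n(0)\mid\mathcal X)-\Sigma_n\to0$.

PROOF. We use Talagrand's inequality ([18], Theorem 1.4). Let $F=\sup_g\sum_ig(X_i)$, where $g$ ranges over a countable class with $|g|\le U$ and $E\sup_g\sum_ig^2(X_i)\le V$. Then

$$P(|F-EF|\ge t)\le C\exp\{-c(t/U)\log(1+tU/V)\}.$$

If $U,V=O(n^{-\eta})$, it follows that $\operatorname{Var}F\to0$, and that $F-EF\to0$ a.s., uniformly over any polynomial number of such suprema. Note that $\|a_i\|+\|c_i\|\le Cn^{-\eta}$ by (A.1).

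For a set $J$ of cells, let $F_J=(\sum_{j\in J}m_j^2)^{1/2}$. The Cauchy–Schwarz inequality on each cell gives

$$Em_j^2\le\frac{r_n^2}{n}\int_{C_j/\lambda_n}\|v(\lambda_nx)\|^2f\,dx+\frac{r_n^2}{\lambda_n^d}\int_{C_j/\lambda_n}\|v(\lambda_nx)\|^2f^2\,dx\le\nu_n(C_j).$$

Write $F_J$ as the supremum of $\sum_ju_jm_j$ over the unit ball of $\ell^2(J)$. We may take $U=Cn^{-\eta}$ and $V=U\,E\max_jm_j=O(n^{-\eta})$. The sums $\sum_{j\in J}h_j$ have mean at most $\nu_n(J)$. They, and the entries of $\sum_ia_ic_i'$, are covered by the same inequality with a class of one function.

Now let $J$ range over the set of all cells, the single cells, the sets of cells meeting $l+[0,b_n+1)^d$ for $l\in\mathbb Z^d$, and the set of cells meeting $\partial_{b_n}R_n$. Only polynomially many of these meet $R_n$. This proves (a) and (b).

For (c), Proposition 1(a) gives $\|\Sigma_n\|\le C\sum_jEm_j^2=O(1)$. Fix a unit vector $y$. The conditional standard deviation of $y'G_n(0)$ is

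$$F=\sup_\phi\sum_iy'a_i\,\phi(s_i),$$

where $\phi(s)=E[\psi(Z(s))W]$ and $W$ ranges over a countable dense subset of the unit ball of the closed linear span of the $\psi(Z(s))$ in $L^2$. This span is separable because the field is measurable and stationary.

By duality, Proposition 1(a) gives $\sum_j\phi^2(t_j)\le C$ for any points $t_j\in C_j$. Hence $\sum_i\|a_i\|^2\phi^2(s_i)\le Cn^{-\eta}\max_jm_j$, and again $U,V=O(n^{-\eta})$. Therefore $F^2-EF^2\to0$ a.s. Since $EF^2=y'\Sigma_ny$, polarization gives (c). $\square$

For the rest of this section, fix a design for which Lemma 4 holds. All expectations are conditional on it.

Let $\mathcal K_{1n}=\{k:B(kb_n)\subset R_n\}$. Since the boundary of $R_0$ has volume zero, (4.1) implies

$$|\mathcal K_n|\sim|\mathcal K_{1n}|\sim b_n^{-d}|\mathcal I_n|,\qquad|\mathcal I_n|\sim\operatorname{vol}(R_n).\tag{6.1}$$

Every point lies in between $\lfloor b_n\rfloor^d$ and $\lceil b_n\rceil^d$ of the cubes $B(l)$, $l\in\mathbb Z^d$. Hence $\mu_i\le1+o(1)$ uniformly, and $\mu_i=1+o(1)$ uniformly for $s_i\notin\partial_{b_n}R_n$.

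Let the weights $(\omega_i)$ be $(1)$ or, under (A.4), either $(\mu_i)$ or $(M_i^*)$. In each case they are independent of $Z$, and

$$E\sum_j\Big(\sum_{s_i\in C_j}\omega_i\|a_i\|\Big)^2+E\sum_i\omega_i\|a_i\|\|c_i\|=O(1),\qquad\sum_i\omega_ia_ic_i'=H+o_P(1).\tag{6.2}$$

For the nonrandom weights, this follows from Lemma 4. For $M_i^*$, which is a sum of independent indicators, the first bound follows from $E_*M_i^{*2}\le\mu_i+\mu_i^2$. The second holds because the blocks are independent, so each entry of $\sum_iM_i^*a_ic_i'$ has variance at most $\sup_xe_n(B(x))\sum_i\mu_i\|a_i\|\|c_i\|=o(1)$.

LEMMA 5. *For each of these weights and each $L<\infty$,*

$$\sup_{\|u\|\le L}\Big\|\sum_i\omega_ia_i\{\psi(Z_i-c_i'u)-\psi(Z_i)\}+\chi Hu\Big\|=o_P(1).$$

PROOF. Choose $q'\in(2,q)$ for which (1.2) still holds. Put $\delta_n=(L+1)\max_i\|c_i\|$ and $D_i=\Psi(Z_i+\delta_n)-\Psi(Z_i-\delta_n)$. By (A.2), $\|D_i\|_1\to0$ and $\|D_i\|_q=O(1)$. Hence $\|D_i\|_{q'}\to0$.

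Fix $u$. The increments of $\psi$ are bounded by $D_i$. By Proposition 1(a) with exponent $q'$ and by (6.2), the variance of the sum given the weights is $o_P(1)$. By (A.2)(i) and (6.2), its conditional mean is $-\chi Hu+o_P(1)$.

For uniformity, let $\|u_0\|\le L$ and $\|u-u_0\|<\varepsilon\le1$. The sums at $u$ and $u_0$ differ by at most

$$\sum_i\omega_i\|a_i\|\{\Psi(Z_i-c_i'u_0+\varepsilon\|c_i\|)-\Psi(Z_i-c_i'u_0-\varepsilon\|c_i\|)\}.\tag{6.3}$$

This also has conditional variance $o_P(1)$. Its conditional mean is at most $C\varepsilon\sum_i\omega_i\|a_i\|\|c_i\|$, whatever $u_0$ is. Take a finite $\varepsilon$-net, and then let $\varepsilon\to0$. $\square$

By Lemma 5, (3.1) and (4.2),

$$T_n=(\chi H)^{-1}G_n(0)+o_P(1),\qquad T_n^*=(\chi H)^{-1}\{G_n^*(0)-\bar G_n(0)\}+o_P(1).\tag{6.4}$$

PROOF OF THEOREM 1. Apply Proposition 1(c) to $\xi_j=\sum_{s_i\in C_j}y'a_i\psi(Z_i)$ for each $y\in\mathbb R^p$. With Lemma 4(c), this gives $E\exp\{iy'G_n(0)\}-\exp(-y'\Sigma_ny/2)\to0$. The theorem follows from (6.4) by passing to subsequences along which $\Sigma_n$ converges. $\square$

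We turn to the bootstrap. Fix a unit vector $y$ and put

$$U(A)=\sum_{s_i\in A}y'a_i\psi(Z_i),\qquad U_l=U(B(l)),\qquad\bar b=\lceil b_n\rceil.$$

Divide $\mathcal I_n$ into its $\bar b^d$ residue classes modulo $\bar b$. No cell meets two blocks of the same class. The next lemma is an analog, for dependent summands, of Raikov's theorem on sums of squares.

LEMMA 6. *Let $J_n$ be any subset of a residue class, and put $V_n=\sum_{l\in J_n}U_l^2$. Then, for every $\varepsilon>0$,*

$$E|V_n-EV_n|\to0,\qquad E\sum_{l\in J_n}U_l^2\mathbb 1(|U_l|>\varepsilon)\to0.$$

PROOF. Put $d_l=e_n(B(l))$. Then $\sum_{l\in J_n}d_l=O(1)$ and $\max_ld_l\to0$. Let $z_l$ be standard normal variables, independent of each other and of $Z$, and let $\Gamma_n$ be the covariance matrix of $(U_l)_{l\in J_n}$.

By Proposition 1(a), $\|\Gamma_n\|\le C\max_ld_l$ and $\operatorname{tr}\Gamma_n=EV_n=O(1)$. The quadratic form $z'\Gamma_nz$ therefore has mean $EV_n$ and variance $2\operatorname{tr}\Gamma_n^2\to0$. Moreover, $\sum_lz_l^2d_l=O_P(1)$. Since $E\sum_lz_l^4d_l^2\to0$, we also have $\max_lz_l^2d_l=o_P(1)$.

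We may thus apply Proposition 1(c) to $t\sum_lz_lU_l$ conditionally on $z$. Integrating first over $z$, and alternatively first over $Z$, we obtain

$$E\exp(-t^2V_n/2)=E\exp\Big(it\sum_lz_lU_l\Big)=\exp(-t^2EV_n/2)+o(1)$$

for every $t$. The continuity theorem for Laplace transforms gives $V_n-EV_n=o_P(1)$. By bounded convergence, $E|V_n-EV_n|=2E(EV_n-V_n)_+\to0$.

For the second claim, note that $\max_lEU_l^2\to0$. We can therefore partition $J_n$ into a bounded number of groups whose sums of squares $V_{n,k}$ have means at most $\varepsilon^2/2$. If $|U_l|>\varepsilon$ for some $l$ in group $k$, then $V_{n,k}\le2|V_{n,k}-EV_{n,k}|$. Apply the first claim to each group. $\square$

PROOF OF THEOREM 2. The variable $y'\{G_n^*(0)-\bar G_n(0)\}$ is a sum of conditionally independent, centered block sums. By Proposition 1(a) and (6.1), the expected bootstrap variance of the incomplete blocks is at most

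$$C\frac{|\mathcal K_n\setminus\mathcal K_{1n}|}{|\mathcal I_n|}\sum_{l\in\mathcal I_n}e_n(B(l))\le C\frac{|\mathcal K_n\setminus\mathcal K_{1n}|\,b_n^d}{|\mathcal I_n|}\to0.\tag{6.5}$$

The complete blocks give $|\mathcal K_{1n}|$ independent draws from $\{U_l:l\in\mathcal I_n\}$. Their bootstrap mean $\bar U$ is a weighted sum in which each site is counted at most $\bar b^d/|\mathcal I_n|$ times. Hence

$$|\mathcal K_{1n}|E\bar U^2\le Cb_n^d/|\mathcal I_n|\to0.$$

Lemma 6 holds for every sequence of classes, and therefore uniformly over the classes. Average it over them and use (6.1). The conditional Lindeberg condition then holds in probability, and the bootstrap variance equals $\bar b^{-d}\sum_{l\in\mathcal I_n}EU_l^2+o_P(1)$. It remains to show that

$$\bar b^{-d}\sum_{l\in\mathcal I_n}EU_l^2=EU(R_n)^2+o(1).\tag{6.6}$$

Let $g=\lceil\sqrt{b_n}\rceil$, and call $l+[0,\bar b-g)^d$ the core of $B(l)$. For a class $J$, the cores are at mutual distances at least $g$. Let $\delta_J$ be the sum of $m_j^2$ over the cells outside these cores. By Proposition 1(a) and the Cauchy–Schwarz inequality, deleting those cells changes each of $EU(R_n)^2$ and $\sum_{l\in J}EU_l^2$ by at most $C\delta_J^{1/2}$. Proposition 1(b) then gives

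$$\Big|EU(R_n)^2-\sum_{l\in J}EU_l^2\Big|\le C\{\delta_J^{1/2}+\rho(g)\}.$$

A cell of $R_n$ that does not meet $\partial_{b_n}R_n$ lies in a core for a fraction $(1-g/\bar b)^d\to1$ of the classes. By Lemma 4, the average of the $\delta_J$ tends to zero. This proves (6.6).

By polarization and Lemma 4(c), the bootstrap covariance matrix of $G_n^*(0)$ is $\Sigma_n+o_P(1)$. Pass to subsequences along which $\Sigma_n$ converges and the above convergences hold almost surely. The multivariate Lindeberg theorem and (6.4) give

$$\varrho\big(\mathcal L_*(T_n^*),N(0,\Xi_n)\big)=o_P(1).$$

Together with Theorem 1, this is the first assertion. Weak convergence to a nonsingular normal law is uniform over measurable convex sets [16], which gives (4.3). $\square$

PROOF OF REMARK 3.1. We have $G_n(0)=O_P(1)$. If $\psi$ is continuous, Lemma 5 shows that $u\mapsto u+(\chi H)^{-1}G_n(u)$ maps the unit ball centered at $(\chi H)^{-1}G_n(0)$ into itself, with probability tending to one. Brouwer's theorem gives a root in this ball.

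If $\psi$ is nondecreasing, then $\chi>0$ and $t\mapsto u'G_n(tu)$ is nonincreasing. For large $L$, Lemma 5 gives $u'G_n(Lu)\le-1$ for all unit vectors $u$, with probability as close to one as we wish. On this event, $\|G_n\|\ge1$ outside the ball of radius $L$.

The bound (6.3) remains valid if each value of $\psi$ at $u$ is replaced by a number between its one-sided limits. The argument therefore covers minimizers of the convex criterion. The bootstrap equation is treated in the same way, since $G_n^*(0)-\bar G_n(T_n)=O_P(1)$. $\square$

**7. Proof of Theorem 3.** In the model (4.4) we have $a_i=c_i=n^{-1/2}$. Parts (a) and (b) of Lemma 4 and relation (6.2) concern only the design, so they remain available. We keep the notation $\theta$ and $\kappa$. In both examples $E\psi^2(Z(0))>0$, so the model is nondegenerate.

7.1. *The case $\tau_2\ge\theta$.* We build a field that resembles Gaussian noise on small sets but has non-Gaussian sums at every scale. The phenomenon is related to the failure of the central limit theorem under $N$-tuplewise independence [3].

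Fix an integer $L\ge\max(\theta,2)$. Let $\eta$ have the law given by the $L$-point Gauss–Hermite quadrature rule. It is bounded and symmetric, its moments up to order $2L-1$ are standard normal, and $E\eta^{2L}=(2L-1)!!-L!$.

Put $\ell_k=D^k$ for $k\ge1$, where $D$ is large. Take independent Poisson processes $\Pi_k$ on $\mathbb R^d$ with intensities $\ell_k^{-d}$. Retain the points of $\Pi_k$ that have no other point of $\Pi_k$ within distance $\ell_k$. For a retained point $x$ of level $k$, bisect $x+[0,\ell_k)^d$ in the first coordinate. Let $g_x$ equal $\ell_k^{-d/2}$ on the lower half, $-\ell_k^{-d/2}$ on the upper half, and zero elsewhere. The functions of level $k$ are orthonormal in $L^2(\mathbb R^d)$. Let $P_k$ be the projection onto their closed span.

Let $k<k'$, and let $y$ be in the range of $P_{k'}$. A function $g_x$ of level $k$ is orthogonal to $y$ unless its cube meets the boundary of a half-cube of level $k'$. Such cubes cover a fraction at most $C\ell_k/\ell_{k'}$ of each half-cube, on which $y$ is constant. Hence $\|P_kP_{k'}\|\le CD^{-|k-k'|/2}$. For large $D$, this gives $\|\sum_ky_k\|^2\le2\sum_k\|y_k\|^2$ whenever each $y_k$ is in the range of $P_k$. By duality, $\sum_kP_k\le2I$.

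Given the Poisson processes, take the following independent objects: a Gaussian white noise $W_1$, a centered Gaussian linear functional $W_2$ with covariance operator $2I-\sum_kP_k$, and copies $\eta_x$ of $\eta$. Define

$$W(u)=W_1(u)+W_2(u)+\sum_x\eta_x\langle g_x,u\rangle,\qquad Z(s)=W(\mathbb 1_{s+[0,1)^d}).$$

Then $EW(u)^2=3\|u\|^2$ and $E\exp W(u)\le\exp(C\|u\|^2)$. The field $Z$ is stationary, symmetric and sub-Gaussian, with a continuous marginal law. It is continuous in mean square, so it has a measurable version.

We now verify (1.1). Let $T_1,T_2$ be unions of at most $b$ cells at distance at least $a\ge2$. Put $T_i'=T_i+[0,1)^d$ and $T=T_1'\cup T_2'$. Let $W^{(k)}$ be obtained from $W$ by replacing the $\eta_x$ of all levels above $k$ by standard normal variables.

The Gaussian part of $W^{(k)}$ has conditional covariance $3I-\sum_{k'\le k}P_{k'}$, so the conditional law of $W^{(k)}$ involves only the first $k$ levels. Take the largest $k$ with $4\ell_k<a-1$, or $k=0$ if there is none. The restrictions of $W^{(k)}$ to $T_1'$ and $T_2'$ are conditionally independent, and their conditional laws depend on disjoint parts of the Poisson processes. They are therefore independent.

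Condition on the Poisson processes, and consider the replacement of a single $\eta_x$. Put $t=\|g_x\mathbb 1_T\|$. On $T$, the sum of $W_1$ and this term involves $\eta_x$ only through its component along $g_x\mathbb 1_T$, and all other terms are independent of this sum. The replacement thus changes the law on $T$ by at most the total variation distance between $z+t\eta$ and $z+tz'$, where $z,z'$ are standard normal and $z,z',\eta$ are independent. Taylor's formula for the shifted normal density in $L^1$, with the matching moments, bounds this distance by $Ct^{2L}$.

At level $k'$, the values $t^2$ sum to at most $\operatorname{vol}(T)\ell_{k'}^{-d}$. Summing over the replacements, and passing to the limit in finite-dimensional laws, we obtain

$$\alpha(a;b)\le C\sum_{k'>k}(b\ell_{k'}^{-d})^L\le C(ba^{-d})^L.\tag{7.1}$$

Since $\alpha\le1$ and $\theta\le\min(L,\tau_2)$, this gives $\alpha(a;b)\le C(ba^{-d})^\theta$, and hence (1.1).

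For the sample mean, $T_n=W(u_n)$, where $u_n=n^{-1/2}\sum_i\mathbb 1_{s_i+[0,1)^d}$. Lemma 4(a) gives $\limsup\|u_n\|\le C$. Given the design and the Poisson processes, the cumulants of $T_n$ of orders $3,\ldots,2L-1$ vanish. Therefore

$$E(T_n^{2L}\mid\mathcal X)=(2L-1)!!\,(3\|u_n\|^2)^L-L!\,E\Big(\sum_x\langle g_x,u_n\rangle^{2L}\Bigm|\mathcal X\Big).\tag{7.2}$$

Choose the level whose side $\ell$ satisfies $\lambda_n/(4D)<\ell\le\lambda_n/4$. Consider its retained points in

$$[\lambda_n/2-\ell/3,\ \lambda_n/2-\ell/4]\times[0,\ell]^{d-1}.$$

Their expected number is $\exp(-2^d)/12$. For such a point and large $n$, the function $u_n$ vanishes where $g_x<0$. By the Glivenko–Cantelli theorem for rectangles, at least $\ell^d/5$ of the cubes $s_i+[0,1)^d$ lie where $g_x>0$. Hence $\langle g_x,u_n\rangle\ge(4D)^{-d/2}/5$, and the last term of (7.2) stays away from zero.

The laws $\mathcal L(T_n\mid\mathcal X)$ are uniformly sub-Gaussian. By compactness, their Lévy distance from the set of centered normal laws, including the degenerate one, is eventually at least a nonrandom $c_0>0$.

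By (7.1), $\sum_{h\ge1}h^{d-1}\alpha(h;1)^{3/4}<\infty$. The covariance inequality therefore gives the conclusion of Proposition 1(a) with $q=8$. Lemma 5 uses no other property of the dependence, so (6.4) holds for the sample mean and for Huber's score.

Now let $b_n$ be any sequence satisfying (4.1). For the sample mean, the sub-Gaussian bound shows that the fourth moments of the resampled block sums have expected total at most

$$Cb_n^{-d}\sum_le_n(B(l))^2\le C\sup_xe_n(B(x))\to0.$$

The bootstrap variance is $O_P(1)$, by the computation in (6.5) applied to all of $\mathcal K_n$. By Lyapunov's theorem, the Lévy distance of $\mathcal L_*(T_n^*)$ from the centered normal laws is $o_P(1)$. The left side of (4.3) dominates the Lévy distance, so it is at least $c_0-o_P(1)$.

Finally, let $\psi(x)=\max\{-M,\min(x,M)\}$. This score satisfies (A.2) with $q=\infty$, and $\|\chi^{-1}\psi(Z(0))-Z(0)\|_8\to0$ as $M\to\infty$. By the variance bound and the computation in (6.5), both leading terms in (6.4) approach those of the sample mean in $L^2$, uniformly in large $n$. For a large fixed $M$, the left side of (4.3) therefore eventually exceeds $c_0/2$ with probability at least $1/2$. This proves (i).

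7.2. *The case $\tau_2<\theta$.* Here $q<\infty$, $\tau_2>0$ and $1-2/q\le\kappa<1$. For $k\ge1$, put

$$\ell_k=2^k,\qquad p_k=\ell_k^{-d/\kappa},\qquad t_k^2=k^{-1}p_k^{-2/q}.$$

Let $\Pi_k$ be independent Poisson processes with intensities $p_k\ell_k^{-d}$, whose points carry independent symmetric signs $\varepsilon_x$. Define the stationary field

$$Z(s)=\sum_{k\ge1}t_k\sum_{x\in\Pi_k}\varepsilon_x\mathbb 1\{s\in x+[0,\ell_k)^d\}.$$

The sum is locally finite. The variable $Z(0)$ is symmetric compound Poisson, and $\sum_kp_kt_k^q=\sum_kk^{-q/2}<\infty$. Hence $Z(0)\in L^q$, and $\psi(x)=x$ satisfies (A.2).

Let $T_1,T_2$ be unions of at most $b$ cells at distance at least $a$. Deleting the cubes that meet both sets makes the two restrictions of $Z$ independent. Such cubes have side at least $a$, so their expected number is at most $Cb\sum_{\ell_k\ge a}p_k$. Therefore

$$\alpha(a;b)\le C\min\{1,ba^{-d/\kappa}\}\le C(ba^{-d/\kappa})^{\min(\tau_2,1)}\le Ca^{-\tau_1}b^{\tau_2}.$$

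Level $k$ contributes $t_k\sum_{x\in\Pi_k}\varepsilon_xu(x)$ to $T_n$, where $u(x)=n^{-1/2}\#\{i:s_i\in x+[0,\ell_k)^d\}$. The function $u$ has integral $n^{1/2}\ell_k^d$ and is supported on a set of volume at most $(\lambda_n+\ell_k)^d$. By the Cauchy–Schwarz inequality, for fixed $k$, the variance of this contribution given $\mathcal X$ is at least

$$t_k^2p_k\ell_k^d(1-o(1))=k^{-1}p_k^{1-2/q-\kappa}(1-o(1))\ge k^{-1}(1-o(1)).$$

The first $m$ levels form a field of finite range with all moments finite. By Proposition 1(c), their total contribution is asymptotically normal, with variance at least $\sum_{k\le m}k^{-1}-o(1)$. It is conditionally independent of the remaining levels, and $m$ is arbitrary. Hence $P(|T_n|\le M)\to0$ for every fixed $M$. We can therefore choose a nonrandom $b_n$ satisfying (4.1) that grows so slowly that

$$P(|T_n|\le b_n^d)\to0.\tag{7.3}$$

For the sample mean, the bootstrap equation has the explicit solution

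$$T_n^*=\frac{n}{\sum_iM_i^*}\;n^{-1/2}\sum_i(M_i^*-\mu_i)(Z_i-\bar Z_n).$$

The first factor tends to one in probability by (6.2). By the Cauchy–Schwarz inequality within each block, the second factor has second moment at most

$$C\frac{|\mathcal K_n|}{|\mathcal I_n|}\sum_{l\in\mathcal I_n}b_n^d\,e_n(B(l))\le Cb_n^d.$$

Thus $P_*(|T_n^*|\le b_n^d)\to1$ in probability. Comparison with (7.3) proves (ii). $\square$
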